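\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{defin}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}

\newcommand{\cH}{\mathcal H}
\newcommand{\lin}{\operatorname{lin}}

\begin{document}

\title{On self-distributivity and convex subsets of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete metric space is a closed convex subset of a Banach space as soon as it carries one left self-distributive binary operation which divides distances in a fixed ratio. The operation is then the convex combination with that ratio. No continuity, commutativity or convexity of the metric is assumed. This weakens both the algebraic and the metric hypotheses of the embedding theorem of Capraro and Fritz. We end with purely metric characterizations of Banach spaces and of complete convex subsets of strictly convex normed spaces.
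\end{abstract}

\maketitle

\section{Introduction}

Brown~\cite{Br} introduced convex-like structures in order to form convex combinations in an invariant of $\mathrm{II}_1$-factors that comes without an ambient vector space. Capraro and Fritz~\cite{CF} showed that each such structure can be realized, affinely and isometrically, as a closed convex set in a Banach space; an earlier characterization of the same kind is due to Machado~\cite{Ma}. The hypotheses of~\cite{CF} are of two types. The algebraic ones provide combinations with all weights, subject to the full barycentric calculus of Stone~\cite{St} and Neumann~\cite{Ne}. The metric one says that combining with a fixed point contracts the distance between any two other points. How much of this is needed? We show that it is enough to have a single binary operation and a single number $\lambda\in(0,1)$ with
\begin{gather}
x*(y*z)=(x*y)*(x*z)\:,\label{LD}\\
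d(x,x*y)\leq\lambda\, d(x,y)\:,\qquad d(x*y,y)\leq(1-\lambda)\,d(x,y)\:.\label{ratio}
\end{gather}
Condition~\eqref{ratio} only locates $x*y$ between $x$ and $y$. It does not compare the values of $*$ on different pairs, and $*$ is not assumed to be continuous. The identity~\eqref{LD} is one-sided and has three variables. Identities in two variables never suffice, and the constants in~\eqref{ratio} cannot be increased (Remark~\ref{sharp}).

In fact our main result, Theorem~\ref{main}, is about families of maps which may have many members, of different ratios, centred at each point. In this form it also applies to spaces on which no operation is given. We deduce that a complete geodesic space which is both convex and concave in the sense of Busemann is a convex subset of a strictly convex normed space, and that a complete metric space which is a cone over each of its points is a Banach space (Corollaries~\ref{young} and~\ref{cone}).

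Several earlier results are related to these. Buliga~\cite[Theorem~2.5]{Bu} uses self-distributivity to characterize normed affine spaces. He assumes local compactness, continuous one-parameter groups of bijective similarities $\delta^x_t$, and the symmetry $\delta^x_ty=\delta^y_{1-t}x$. Andalafte and Blumenthal~\cite{AB} proved the case of Corollary~\ref{young} in which segments extend uniquely to lines. In finite dimensions there are rigidity theorems for Busemann spaces under other hypotheses, due to Andreev~\cite{An} and to Fujioka and Tashiro~\cite{FT}. Finally, Hitzelberger and Lytchak~\cite{HL} showed that a geodesic space whose affine functions separate points is a convex subset of a normed space. We follow them in embedding by means of affine functions, and our last step, Lemma~\ref{norm}, is a variant of their result. The main new point is that~\eqref{LD} and~\eqref{ratio} alone produce enough affine functions. This replaces Stone's embedding theorem, which is not available here.

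\section{Convex-like structures and radial systems}

All vector spaces are real, and all metric spaces have at least two points. We begin with Brown's notion, so that the two sets of hypotheses can be compared.

\begin{defin}[{\cite{Br}, in the form used in \cite{CF}}]
A \emph{convex-like structure} on a complete metric space $(X,d)$ consists of continuous maps $\gamma_\mu\colon X^n\to X$, one for each $n\geq1$ and each probability vector $\mu=(\mu_1,\ldots,\mu_n)$, such that
\begin{enumerate}[label={\normalfont($\gamma$.\arabic*)}]
\item\label{g1} $\gamma_\mu(x_1,\ldots,x_n)$ is unchanged when points and weights are permuted simultaneously;
\item\label{g2} if $x_1=x_2$, these two arguments may be merged into one of weight $\mu_1+\mu_2$;
\item\label{g3} $\gamma_\mu(x_1,\ldots,x_n)=x_i$ whenever $\mu_i=1$;
\item\label{g4} $d(\gamma_\mu(x_1,\ldots,x_n),\gamma_\mu(y_1,\ldots,y_n))\leq\sum_i\mu_i\,d(x_i,y_i)$;
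\item\label{g5} $\gamma_{(1-t,t)}(\gamma_\mu(x_1,\ldots,x_n),\gamma_\nu(y_1,\ldots,y_m))=\gamma_{((1-t)\mu,\,t\nu)}(x_1,\ldots,x_n,y_1,\ldots,y_m)$.
\end{enumerate}
\end{defin}

Our own axioms concern self-maps of $X$. We write $hy$ for $h(y)$ and $hk$ for $h\circ k$.

\begin{defin}\label{radial}
Let $(X,d)$ be a metric space. A map $h\colon X\to X$, not necessarily continuous, is \emph{radial} with \emph{centre} $c\in X$ and \emph{ratio} $\lambda\in(0,1)$ if
\begin{equation}\label{rad}
d(c,hy)\leq\lambda\,d(c,y)\:,\qquad d(hy,y)\leq(1-\lambda)\,d(c,y)\qquad\forall y\in X\:.
\end{equation}
A \emph{radial system} on $X$ is a set $\cH$ of radial maps such that
\begin{enumerate}[label={\normalfont(r.\arabic*)}]
\item\label{r1} every point of $X$ is the centre of some member of $\cH$;
\item\label{r2} for all $h,k\in\cH$ there is $k'\in\cH$ with $hk=k'h$.
\end{enumerate}
\end{defin}

By the triangle inequality, both inequalities in~\eqref{rad} are equalities. In particular $c$ is the only fixed point of $h$. So $h$ determines its centre and its ratio, which we denote by $c_h$ and $\lambda_h$. The model to keep in mind is the homothety
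\begin{equation}\label{homothety}
hy=(1-\lambda_h)c_h+\lambda_h y
\end{equation}
of a convex set in a normed space.

\begin{lem}\label{examples}
\begin{enumerate}[label={\normalfont(\alph*)}]
\item If an operation $*$ satisfies~\eqref{LD} and~\eqref{ratio}, then the maps $h_x\colon y\mapsto x*y$ form a radial system. Here $\lambda$ may even depend on $x$.
\item In a convex-like structure, the maps $h_{x,t}\colon y\mapsto\gamma_{(1-t,t)}(x,y)$ with $x\in X$ and $t\in(0,1)$ form a radial system.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), the map $h_x$ is radial with centre $x$ by~\eqref{ratio}, and~\eqref{LD} reads $h_xh_y=h_{x*y}h_x$.

In (b), we have $\gamma_{(1-t,t)}(x,x)=x$ by~\ref{g2} and~\ref{g3}. Comparing $(x,y)$ with $(x,x)$ and with $(y,y)$ in~\ref{g4} shows that $h_{x,t}$ is radial with centre $x$ and ratio $t$. Put $y'=h_{x,s}y$. By~\ref{g1}--\ref{g3} and~\ref{g5}, both $h_{x,s}h_{y,t}z$ and $h_{y',t}h_{x,s}z$ equal $\gamma_{(1-s,\,s(1-t),\,st)}(x,y,z)$. This is~\ref{r2}.
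\end{proof}

A \emph{word} in a radial system $\cH$ is a finite sequence $w=h_1\cdots h_m$ of members of $\cH$. It acts on $X$ by composition, and we put $\lambda_w=\lambda_{h_1}\cdots\lambda_{h_m}$. The empty word acts as the identity and has $\lambda_w=1$.

\begin{lem}\label{commute}
Let $\cH$ be a radial system. For every word $w$ and every $k\in\cH$ there is $k'\in\cH$ with
$$
wk=k'w\:,\qquad c_{k'}=wc_k\:,\qquad\lambda_{k'}=\lambda_k\:.
$$
Consequently, for all $y\in X$,
\begin{equation}\label{word}
d(wc_k,wky)=\lambda_k\,d(wc_k,wy)\:,\qquad d(wky,wy)=(1-\lambda_k)\,d(wc_k,wy)\:.
\end{equation}
\end{lem}

\begin{proof}
By induction it suffices to treat a word with one letter $h$. Take $k'$ from~\ref{r2}. It fixes $hc_k$, so this point is its centre. To compare the ratios, write $c=c_h$. If $c_k\neq c$, we use $hkc=k'c$ to get
$$
\lambda_h(1-\lambda_k)\,d(c_k,c)=d(c,hkc)=d(c,k'c)=(1-\lambda_{k'})\,d(hc_k,c)=(1-\lambda_{k'})\lambda_h\,d(c_k,c)\:.
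$$
If $c_k=c$, then all three maps have centre $c$, and computing $d(c,hky)=d(c,k'hy)$ for some $y\neq c$ gives $\lambda_h\lambda_k=\lambda_{k'}\lambda_h$. In both cases $\lambda_{k'}=\lambda_k$.

The equations~\eqref{word} are the equalities in~\eqref{rad} for $k'$ at the point $wy$.
\end{proof}

\section{Affine embeddings into vector spaces}

Throughout this section $\cH$ is a radial system on $(X,d)$. The first difficulty is that we know nothing about $d(hx,hy)$ for general $x$ and $y$. We get around it by blowing up the metric at a point. This makes every member of $\cH$ a contraction, and it does not change the distances from that point.

\begin{lem}\label{blowup}
For every $o\in X$ there is a pseudometric $\rho$ on $X$ such that, for all $x,y\in X$ and $h\in\cH$,
\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{p1} $\rho(o,y)=d(o,y)$;
\item\label{p2} $\rho(hx,hy)\leq\lambda_h\,\rho(x,y)$;
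\item\label{p3} $\rho(hy,y)=(1-\lambda_h)\,\rho(c_h,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $g\in\cH$ with centre $o$, let $\alpha$ be its ratio, and define
$$
\rho(x,y)=\sup_w\:\limsup_{n\to\infty}\:\frac{d(g^nwx,\,g^nwy)}{\alpha^n\lambda_w}\:,
$$
where $w$ runs over all words. This function is symmetric, vanishes on the diagonal and satisfies the triangle inequality. Its finiteness will therefore follow from~\ref{p1}.

The empty word gives $\rho(o,y)\geq d(o,y)$. For the opposite inequality, fix $w=h_1\cdots h_m$ and put $R=\sum_i d(o,c_{h_i})$. Moving $g^n$ past the letters of $w$ one at a time by Lemma~\ref{commute}, we obtain
$$
g^nw=w_ng^n\:,
$$
where $w_n$ is a word of length $m$ whose $i$-th letter has ratio $\lambda_{h_i}$ and centre $g^nc_{h_i}$. The distances of these centres from $o$ add up to $\alpha^nR$. Every radial map $k$ satisfies
$$
d(o,kz)\leq d(o,c_k)+\lambda_k\,d(c_k,z)\leq 2\,d(o,c_k)+\lambda_k\,d(o,z)\:,
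$$
and hence $d(o,w_nz)\leq\lambda_w\,d(o,z)+2\alpha^nR$ for all $z\in X$. Taking $z=o$ and $z=y$ yields
$$
d(w_no,w_ny)\leq\lambda_w\,d(o,y)+4\alpha^nR\:.
$$
On the other hand, $n$ applications of the first equation in~\eqref{word}, to the word $w_n$ and the map $g$, give
$$
d(g^nwo,g^nwy)=d(w_no,w_ng^ny)=\alpha^n\,d(w_no,w_ny)\:.
$$
So the $\limsup$ belonging to $w$ is at most $d(o,y)$, which proves~\ref{p1}.

Property~\ref{p2} holds because $wh$ is a word whenever $w$ is, with $\lambda_{wh}=\lambda_w\lambda_h$. Property~\ref{p3} follows from the second equation in~\eqref{word}, applied to the words $g^nw$ and the map $h$.
\end{proof}

Call a function $f\colon X\to\mathbb R$ \emph{convex} if
$$
f(hy)\leq(1-\lambda_h)f(c_h)+\lambda_hf(y)\qquad\forall h\in\cH,\ y\in X\:,
$$
and \emph{affine} if equality always holds. The proof of the next lemma is modelled on the classical proof of the Hahn--Banach theorem which shows that a minimal sublinear functional is linear.

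\begin{lem}\label{HB}
For all $o,z\in X$ there is an affine function $f$ with
$$
|f(z)-f(o)|=d(o,z)\qquad\text{and}\qquad|f(y)-f(o)|\leq d(o,y)\quad\forall y\in X\:.
$$
\end{lem}

\begin{proof}
Let $\rho$ be given by Lemma~\ref{blowup} for the point $o$. By~\ref{p2} and~\ref{p3},
$$
\rho(z,hy)\leq\rho(z,hz)+\rho(hz,hy)\leq(1-\lambda_h)\rho(z,c_h)+\lambda_h\rho(z,y)\:,
$$
so the function $f_0=\rho(z,\cdot)-\rho(z,o)$ is convex. Let $K$ be the set of convex functions $f\leq f_0$ which vanish at $o$ and are $1$-Lipschitz for $\rho$. It contains $f_0$, and all of its members are bounded below by $-\rho(o,\cdot)$. The pointwise infimum of a nonempty chain in $K$ again lies in $K$. By Zorn's lemma, $K$ has a minimal element $f$.

By~\ref{p1} we have $|f(y)|\leq d(o,y)$ for all $y$, and $f(z)\leq f_0(z)=-d(o,z)$. It only remains to see that $f$ is affine. For $h\in\cH$ define
$$
f_h(y)=\frac{f(hy)-(1-\lambda_h)f(c_h)}{\lambda_h}\:.
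$$
We have $f_h\leq f$ by convexity, with equality at $c_h$. The function $f_h$ is $1$-Lipschitz for $\rho$ by~\ref{p2}. It is also convex, since for $k\in\cH$ Lemma~\ref{commute} gives
$$
f(hky)=f(k'hy)\leq(1-\lambda_k)f(hc_k)+\lambda_kf(hy)\:.
$$
Thus the minimality of $f$ yields the implication
\begin{equation}\label{minimal}
f_h(o)\geq0\quad\Longrightarrow\quad f_h=f\:.
\end{equation}

Let $g\in\cH$ have centre $o$, and let $\alpha$ be its ratio. Then~\eqref{minimal} applies to $g$, so that
\begin{equation}\label{homog}
f(gy)=\alpha f(y)\qquad\forall y\in X\:.
\end{equation}
Now let $k\in\cH$ be arbitrary, with centre $x$ and ratio $\beta$. Write $gk=k'g$, where $k'\in\cH$ has centre $gx$ and ratio $\beta$. The function $f_{k'}$ agrees with $f$ at $gx$, is convex, and lies below $f$. Therefore
$$
\alpha f(x)=f(gx)=f_{k'}(gx)\leq(1-\alpha)f_{k'}(o)+\alpha f_{k'}(x)\leq(1-\alpha)f_{k'}(o)+\alpha f(x)\:.
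$$
This shows $f_{k'}(o)\geq0$, and so $f_{k'}=f$ by~\eqref{minimal}. Together with~\eqref{homog} we get, for every $y\in X$,
$$
\alpha f(ky)=f(gky)=f(k'gy)=(1-\beta)f(gx)+\beta f(gy)=\alpha\big((1-\beta)f(x)+\beta f(y)\big)\:.
$$
Hence $f$ is affine.
\end{proof}

\begin{cor}\label{embedding}
The set $X$ can be identified with a subset of a vector space in such a way that~\eqref{homothety} holds for all $h\in\cH$ and $y\in X$, and such that for every $o\in X$ there is a seminorm $N_o$ on $V=\lin(X-X)$ with
\begin{equation}\label{pointnorm}
d(o,y)=N_o(y-o)\qquad\forall y\in X\:.
\end{equation}
\end{cor}

\begin{proof}
Let $A$ be the vector space of affine functions on $X$, and send each $x\in X$ to the evaluation at $x$, an element of the algebraic dual of $A$. This map is injective by Lemma~\ref{HB}, and~\eqref{homothety} holds by the definition of affine functions. For $v\in V$ put
$$
N_o(v)=\sup\big\{|v(f)|\::\:f\in A,\ |f(y)-f(o)|\leq d(o,y)\ \ \forall y\in X\big\}\:.
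$$
Lemma~\ref{HB} gives~\eqref{pointnorm}. Since the vectors $y-o$ span $V$, the supremum is always finite, and so $N_o$ is a seminorm.
\end{proof}

\section{Isometric embeddings into Banach spaces}

So far the seminorm depends on the base point. We remove this dependence by a first variation argument; compare~\cite{HL}. As $X$ need not be convex or geodesic, we give the argument in full.

\begin{lem}\label{norm}
In the situation of Corollary~\ref{embedding}, there is a seminorm $\|\cdot\|$ on $V$ such that $d(x,y)=\|x-y\|$ for all $x,y\in X$. With respect to this seminorm, $X$ is dense in its convex hull.
\end{lem}

\begin{proof}
Fix a finite set $F\subseteq X$ with at least two points. Let $P$ be its convex hull, $U$ the relative interior of $P$, and $S=X\cap P$. Equip $L=\lin(F-F)$ with a Euclidean norm $|\cdot|$. Unless we say otherwise, topological terms refer to this norm.

We first show that $S$ is dense in $P$. Let $\alpha$ be the ratio of some member of $\cH$ centred in $S$. Let $C$ be the set of those points of $S$ which are centres of members of $\cH$ with ratio $\alpha$, and write $x*y=(1-\alpha)x+\alpha y$ for $x,y\in P$. By Lemma~\ref{commute} and~\eqref{homothety}, every $h\in\cH$ centred in $S$ maps $C$ into $C$. In particular $C$ is closed under $*$. Moreover $h^nc\to c_h$ for $c\in C$, so $C$ is dense in $S$ by~\ref{r1}. A closed set which is closed under $*$ is convex: otherwise it would contain the endpoints of an open segment disjoint from it. Hence the closure of $C$ is a convex set containing $F$, and it equals $P$.

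Next we extend $d$ to $U$. Let $M$ be the $d$-diameter of $F$. For $s\in S$ and $a\in F$, equation~\eqref{pointnorm} and the convexity of $N_a$ give
$$
N_s(a-s)=d(a,s)=N_a(s-a)\leq M\:.
$$
Thus $N_s(p-s)\leq M$ for all $p\in P$. If $s$ has distance at least $r>0$ from the relative boundary of $P$, it follows that $N_s(v)\leq M|v|/r$ for all $v\in L$, and so
$$
d(s,t)\leq\frac{M}{r}\,|s-t|\qquad\forall t\in S\:.
$$
Since $|d(s,t)-d(s',t')|\leq d(s,s')+d(t,t')$, the restriction of $d$ to $S\cap U$ extends to a pseudometric $D$ on $U$ which is locally Lipschitz as a function on $U\times U$. The equations
\begin{equation}\label{Dratio}
D(x,x*y)=\alpha D(x,y)\:,\qquad D(x*y,y)=(1-\alpha)D(x,y)
\end{equation}
hold for $x,y\in C\cap U$, and hence by continuity for all $x,y\in U$.

We claim that $D$ is translation invariant. Let $(x,y)\in U\times U$ be a point at which $D$ is differentiable, with partial differentials $\xi,\eta\in L^*$ in the first and second variable. Put $z=x*y$. For small $v\in L$ we have
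$$
z+v=x*\Big(y+\frac v\alpha\Big)=\Big(x+\frac{v}{1-\alpha}\Big)*y\:,
$$
as shown in Figure~\ref{variation}. The triangle inequality and~\eqref{Dratio} now give
\begin{align*}
D(x,y)&\leq D(x,z+v)+D(z+v,y)\\
&=\alpha D\Big(x,y+\frac v\alpha\Big)+(1-\alpha)D\Big(x+\frac v{1-\alpha},y\Big)=D(x,y)+\eta(v)+\xi(v)+o(|v|)\:.
\end{align*}
Therefore $\xi+\eta=0$. By Rademacher's theorem, for each $v\in L$ the derivative of $D$ in the direction $(v,v)$ vanishes almost everywhere in the convex set $U\times U$. By Fubini's theorem $D$ is constant on almost every chord of $U\times U$ in this direction, and by continuity on every such chord. In other words,
$$
D(x+v,y+v)=D(x,y)\qquad\text{whenever }x,\,y,\,x+v,\,y+v\in U\:.
$$

Choose $o\in S\cap U$. By~\eqref{pointnorm} and continuity, $D(o,y)=N_o(y-o)$ for all $y\in U$. For $x,y\in U$ and large $n$, equation~\eqref{Dratio} and translation invariance then give
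$$
D(x,y)=\alpha^{-n}D\big(x,x+\alpha^n(y-x)\big)=\alpha^{-n}D\big(o,o+\alpha^n(y-x)\big)=N_o(y-x)\:.
$$
To reach the boundary, let $a,b\in S$ and take $h,k\in\cH$ with centres $a$ and $b$. The points $h^no$ and $k^no$ lie in $S\cap U$. They converge to $a$ and $b$ in the Euclidean sense by~\eqref{homothety}, and with respect to $d$ by~\eqref{rad}. Hence
$$
d(a,b)=\lim_{n\to\infty}N_o(k^no-h^no)=N_o(b-a)\:.
$$

We have found a seminorm on $L$ which induces $d$ on $S$. It is the only one, because $S-S$ is dense in the neighbourhood $P-P$ of $0\in L$. So the seminorms obtained from finite sets $F\subseteq F'$ are compatible, and together they define the required seminorm on $V$. The last assertion holds because $S$ is dense in $P$ for every $F$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,0) node[anchor=north east]{$x$}--(6,0) node[anchor=north west]{$y$};
\draw (0,0)--(6,1.6) node[anchor=west]{$y+v/\alpha$};
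\draw (6,0)--(0,1.6) node[anchor=east]{$x+v/(1-\alpha)$};
\draw[dashed] (3,0) node[anchor=north]{$z$}--(3,.8);
\draw (3,.95) node[anchor=south]{$z+v$};
\draw[dashed] (0,0)--(0,1.6);
\draw[dashed] (6,0)--(6,1.6);
\fill (0,0) circle (.05);
\fill (6,0) circle (.05);
\fill (3,0) circle (.05);
\fill (3,.8) circle (.05);
\fill (0,1.6) circle (.05);
\fill (6,1.6) circle (.05);
\end{tikzpicture}
\caption{The variation used in Lemma~\ref{norm}.}
\label{variation}
\end{figure}

We can now state and prove the main result.

\begin{teo}\label{main}
Let $\cH$ be a radial system on a metric space $X$. Then there is an isometric embedding $\iota$ of $X$ into a Banach space such that
$$
\iota(hy)=(1-\lambda_h)\,\iota(c_h)+\lambda_h\,\iota(y)\qquad\forall h\in\cH,\ y\in X\:.
$$
The closure of $\iota(X)$ is convex. In particular, a complete metric space with an operation satisfying~\eqref{LD} and~\eqref{ratio} is isometric to a closed convex subset of a Banach space, by an isometry under which $x*y=(1-\lambda)x+\lambda y$.
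\end{teo}

\begin{proof}
Apply Corollary~\ref{embedding} and Lemma~\ref{norm}, divide $V$ by the kernel of $\|\cdot\|$, and complete. Fix $x_0\in X$ and let $\iota(x)$ be the class of $x-x_0$. Then $\iota$ is isometric and satisfies the displayed equation. Its image is dense in its own convex hull, and it is closed if $X$ is complete. The last statement follows by Lemma~\ref{examples}(a).
\end{proof}

Conversely, every convex subset of a normed space carries such an operation. So~\eqref{LD} and~\eqref{ratio}, for any one value of $\lambda$, axiomatize the closed convex subsets of Banach spaces among complete metric spaces.

\begin{rem}
Theorem~\ref{main} contains the main theorem of~\cite{CF}. Indeed, for a convex-like structure, Lemma~\ref{examples}(b) yields an isometry onto a closed convex set which preserves all binary combinations. By~\ref{g5} and induction it preserves every $\gamma_\mu$. Of the axiom~\ref{g4}, only the instances involving two points have been used.
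\end{rem}

\begin{rem}\label{sharp}
The hypotheses~\eqref{LD} and~\eqref{ratio} are sharp in the following respects. In each case there is a complete counterexample which is not even isometric to a convex subset of a normed space.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item One cannot replace~\eqref{LD} by the set of all two-variable identities satisfied by convex combinations.
\item For no $\varepsilon>0$ can the right-hand sides in~\eqref{ratio} be multiplied by $1+\varepsilon$, even if all of Brown's algebraic axioms hold. Nor may $\lambda$ depend on both $x$ and $y$.
\item Neither of the two inequalities in~\eqref{ratio} can be omitted.
\end{enumerate}
\end{rem}

\begin{proof}
Let $X$ be a closed disc in the hyperbolic plane. Midpoints in $X$ are unique, so an isometry onto a convex subset of a normed space would carry them to linear midpoints. This is impossible, since in a nondegenerate hyperbolic triangle the distance between the midpoints of two sides is less than half the third side.

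For (a), form combinations along geodesics. Then~\eqref{ratio} holds, and so does every two-variable identity, because any two points lie on a segment isometric to an interval. For (b), realize $X$ as the disc $\{|x|\leq r\}$ in the Klein model and use Euclidean combinations. We have $|x-y|\leq d(x,y)\leq(1-r^2)^{-1}|x-y|$, so the first claim follows by taking $r$ small. Since Euclidean segments are hyperbolic geodesics, \eqref{ratio} holds exactly with some $\lambda(x,y)\in(0,1)$, which gives the second claim. For (c), use the self-distributive operations $x*y=x$ and $x*y=y$.
\end{proof}

We finish with two characterizations in which no algebraic structure is given, because~\ref{r2} holds automatically. A \emph{midpoint} of $x$ and $y$ is a point at distance $\frac12d(x,y)$ from both. The condition in the first corollary is the Young postulate of~\cite{AB}. It holds in every geodesic space which is both Busemann convex and Busemann concave (see~\cite{Ke} or~\cite{FT} for these notions). We need no local compactness and no extendability of geodesics.

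\begin{cor}\label{young}
Let $X$ be a complete metric space in which any two points have a midpoint. Then $X$ is isometric to a convex subset of a strictly convex normed space if and only if
$$
d(m,m')=\tfrac12\,d(y,z)
$$
whenever $m$ is a midpoint of $x$ and $y$, and $m'$ is a midpoint of $x$ and $z$.
\end{cor}

\begin{proof}
The condition is necessary, as all midpoints in a strictly convex space are linear midpoints. Assume that it holds. Taking $y=z$ shows that any two points $x,y$ have a unique midpoint $x*y$. The map $y\mapsto x*y$ halves all distances and therefore preserves midpoints, which is~\eqref{LD}. By Theorem~\ref{main} we may regard $X$ as a convex subset of a Banach space, with $0\in X$.

It remains to check that $\lin(X)$ is strictly convex. Let $u,v\in\lin(X)$ be unit vectors with $\|u+v\|=2$. They lie in $\lin(F-F)$ for some finite $F\subseteq X$. Let $p$ be in the relative interior of the convex hull of $F$. For small $t>0$, both $p+tu$ and $p+tv$ are midpoints in $X$ of $p$ and $p+t(u+v)$. Hence $u=v$.
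\end{proof}

The second characterization covers all Banach spaces, whether strictly convex or not.

\begin{cor}\label{cone}
A complete metric space $X$ is isometric to a Banach space if and only if for every $c\in X$ there are a number $\lambda\in(0,1)$ and a surjection $h\colon X\to X$ such that
$$
d(hx,hy)=\lambda\,d(x,y)\qquad\text{and}\qquad d(hy,y)\leq(1-\lambda)\,d(c,y)\qquad\forall x,y\in X\:.
$$
\end{cor}

\begin{proof}
In a Banach space we can take homotheties. Conversely, let $\cH$ be the set of all maps as in the statement, for all $c$ and $\lambda$. Such a map is bijective and fixes $c$, so it is radial with centre $c$ and ratio $\lambda$. Let $h,k\in\cH$. The bijection $k'=hkh^{-1}$ multiplies distances by $\lambda_k$, and
$$
d(k'y,y)=\lambda_h\,d(kh^{-1}y,h^{-1}y)\leq\lambda_h(1-\lambda_k)\,d(c_k,h^{-1}y)=(1-\lambda_k)\,d(hc_k,y)\:.
$$
So $k'\in\cH$, and $\cH$ is a radial system. By Theorem~\ref{main} we may regard $X$ as a closed convex subset of a Banach space on which $\cH$ acts by~\eqref{homothety}. Given $x,y\in X$ and $h\in\cH$ with centre $x$, all the points $h^{-n}y=x+\lambda_h^{-n}(y-x)$ lie in $X$. By convexity, and by the same argument with $x$ and $y$ exchanged, $X$ contains the line through any two of its points. Thus $X$ is a closed affine subspace.
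\end{proof}

\end{document}
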